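\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathcal L}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\diag}{diag}

\title[Weighted one-level density on $\GL(n)$]{An unconditional weighted one-level density for $L$-functions on $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zeros of the $L$-functions of cusp forms of large level on $\GL(n)$ over $\Q$, weighted by $|L(\frac12+it)|^{2k}$. For every positive integer $k<n$ we prove that the weighted one-level density is given by the unitary kernel conjectured by Fazzari. The result is unconditional, and the Fourier support of the test function may be arbitrarily large. In the same range we prove the analogue of the Hughes--Keating--O'Connell conjecture on the moments of $L'(\rho)$. Both results follow from a one-sided case of the ratio conjecture, which we establish to leading order by a reciprocity formula between $\GL(n)$ and $\GL(k)$.
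\end{abstract}

\maketitle

\section{The weighted density conjecture}

Let $\mathcal F$ be a family of $L$-functions with unitary symmetry and conductor about $X$. Write $N_f(L)$ for the sum of a test function $f$ over the zeros of $L$, measured from the central point in units of their mean spacing. According to Katz and Sarnak \cite{KaS}, the average of $N_f$ tends to $\int f$. Fazzari \cite{Fa} asked what one sees instead at the rare $L$-functions which produce the $2k$-th moment. The unitary case of \cite[Conjecture 2.1]{Fa} states that, for every positive integer $k$,
\begin{equation}\label{conj}
\frac{\sum_{L\in\mathcal F}N_f(L)\,|L(\frac12)|^{2k}}{\sum_{L\in\mathcal F}|L(\frac12)|^{2k}}
=\int_{-\infty}^{+\infty}f(x)W_U^k(x)\,dx+O\Big(\frac1{\log X}\Big),
\end{equation}
where $W_U^k(x)=1+2\int_0^1P_U^k(y)\cos(2\pi xy)\,dy$ and
\begin{equation}\label{P}
P_U^k(y)=-k+k\sum_{j=1}^k\frac{(-1)^{j-1}(k+j-1)!}{(k-j)!\,j!\,(j-1)!}\,\frac{y^{2j-1}}{2j-1}.
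\end{equation}
In \cite{Fa} this polynomial appears as $\frac12(P_{U\!Sp}^k+P_{U\!Sp}^{k-1})$, and adding the coefficients gives \eqref{P}. The family may include vertical shifts, the basic example being $\zeta(\frac12+it)$.

For the zeta function, Fazzari derived the cases $k\le2$ from the Riemann Hypothesis and the ratio conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ}. Without the ratio conjecture, Bettin and Fazzari \cite{BF} treated $k=1$, and also $k=2$ when $\widehat f$ has small support. Sugiyama and Suriajaya \cite{SS} treated $k=1$ for Dirichlet $L$-functions, and Wei, Yang and Zhao \cite{WYZ} treated small exponents in an orthogonal family, again with restricted support. Two difficulties stand in the way of going further. The denominator in \eqref{conj} is a high moment. The numerator is the same moment twisted by primes, whose size grows with the support of $\widehat f$.

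In a family with vertical shifts, \eqref{conj} with unrestricted support is essentially a statement on discrete moments. Hughes \cite{Hu} predicted the asymptotics of $\sum_\rho|\zeta(\rho+i\alpha)|^{2k}$ for $\alpha\asymp1/\log T$, and Hughes, Keating and O'Connell \cite{HKO} conjectured that
\begin{equation}\label{hko}
\frac1{N(T)}\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k}\sim\frac{G(k+2)^2}{G(2k+3)}\,a(k)(\log T)^{k(k+2)},
\end{equation}
where $G$ is the Barnes function and $a(k)$ is an Euler product. On the Riemann Hypothesis, the case $k=1$ is a theorem of Gonek \cite{Go}, and Ng \cite{Ng} found the order of magnitude for $k=2$.

In this paper we prove \eqref{conj} and the analogue of \eqref{hko} for every $k$, in a family of cusp forms on $\GL(n)$ with any fixed $n>k$. We assume neither the Riemann Hypothesis, nor the ratio conjecture, nor the Ramanujan conjecture. We know of no earlier family over a number field in which either statement has been proved for large $k$. Our averages carry harmonic weights and include a vertical shift of bounded size. We prove nothing new about $\zeta$ itself, or about the symplectic and orthogonal kernels of \cite{Fa}.

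\section{Statement of main results}

Fix $n\ge2$, an odd prime $\ell$, and a unitary supercuspidal representation $\tau$ of $\GL_n(\Q_\ell)$ with $\tau(-1)=-1$.\footnote{For example, a representation of depth zero attached to a faithful character of $\mathbb F_{\ell^n}^\times$.} All cuspidal automorphic representations are normalized to have central character trivial on $\R_{>0}$. For a large prime $q$, let $\mathcal F_q$ be the set of cuspidal representations $\pi$ of $\GL_n(\A_\Q)$ such that $\pi_\infty$ is spherical, $\pi_\ell$ is an unramified twist of $\tau$, $\pi_q$ has conductor $q$, and all other components are unramified. We put
$$\LL:=\log q,\qquad \kappa:=1-\frac1\ell,\qquad f_U(k):=\prod_{j=0}^{k-1}\frac{j!}{(j+k)!}.$$

The function $L(s,\pi)$ does not include the gamma factor $L_\infty(s,\pi)=\prod_j\Gamma_\R(s+\mu_{\pi,j})$. The multiset $\mu_\pi$ is stable under $\mu\mapsto-\overline\mu$, and $|\Re\mu_{\pi,j}|\le\frac12-\frac1{n^2+1}$ by \cite{LRS}. To localize $\mu_\pi$ we fix a nonzero symmetric entire function $h$ on $\mathbb C^n$. We require that $h$ is real on $(i\R)^n$, decays faster than any power of $|\mu|$ when $\Re\mu$ is bounded, and is divisible by $\prod_j\cos(\pi\mu_j)^n$. An example is $\prod_je^{\mu_j^2}\cos(\pi\mu_j)^n$. Then $h(\mu_\pi+it)^2\ge0$ for real $t$.

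The harmonic weight is
$$w_\pi:=\frac{|W_\infty(1)|^2}{\|W_\infty\|^2\,L(1,\pi,\Ad)},$$
where $W_\infty$ is the spherical Whittaker function of $\pi_\infty$. Up to a factor independent of $\pi$, this is the squared modulus of the first Fourier coefficient of the $L^2$-normalized newform. We define
$$\E_c[\Psi]:=\frac1{\mathcal N}\sum_{\pi\in\mathcal F_q}\frac{w_\pi}{2\pi i}\int_{(c)}h(\mu_\pi+s)^2\,\Psi(s,\pi)\,ds,$$
with $\mathcal N$ chosen so that $\E_0[1]=1$. We will see that $\mathcal N>0$ for large $q$, so $\E_0$ is a probability average over the pairs $(\pi,t)$, where $s=it$. Implied constants may depend on all fixed data, but not on $q$.

Write the non-trivial zeros of $L(s,\pi)$ as $\rho=\frac12+i\gamma$, with $\gamma\in\mathbb C$, and set
$$V_k(s,\pi):=L(\tfrac12+s,\pi)^kL(\tfrac12-s,\tilde\pi)^k,\qquad
N_f(it,\pi):=\sum_\gamma f\Big(\frac{\LL}{2\pi}(\gamma-t)\Big).$$
Thus $V_k(it,\pi)=|L(\frac12+it,\pi)|^{2k}$, and the weighted one-level density is
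$$\mathcal D_k(f):=\frac{\E_0[V_kN_f]}{\E_0[V_k]}.$$

\begin{thm}\label{density}
Let $1\le k<n$, and let $\widehat f$ be smooth with any compact support. Then, as $q\to\infty$ through the primes,
$$\mathcal D_k(f)=\int_{-\infty}^{+\infty}f(x)W_U^k(x)\,dx+O\Big(\frac1{\log q}\Big).$$
On the Riemann Hypothesis for the family, the same holds for every measurable $f$ on $\R$ with $\int|f(x)|\log(2+|x|)\,dx<\infty$.
\end{thm}

The second assertion covers all the test functions of \cite{Fa}. The hypothesis serves only to ensure that $f$ is evaluated at real points. Both assertions come from a pointwise formula. Let $G_\pi(s):=h(\mu_\pi+s)^2V_k(s,\pi)$ and
$$\mathcal Z_k(x):=\frac1{\mathcal N\LL}\sum_{\pi\in\mathcal F_q}w_\pi\sum_\gamma G_\pi\Big(i\gamma-\frac{2\pi ix}{\LL}\Big).$$

\begin{thm}\label{discrete}
Let $1\le k<n$. Uniformly for $|\Im x|\le1$ we have
\begin{equation}\label{Z}
\mathcal Z_k(x)=f_U(k)(\kappa\LL)^{k^2}\bigg(W_U^k(x)+O\Big(\frac{\log(2+|x|)}{\LL}\Big)\bigg).
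\end{equation}
Moreover,
\begin{multline}\label{HKO}
\frac1{\mathcal N\LL}\sum_{\pi\in\mathcal F_q}w_\pi\sum_\rho h(\mu_\pi+i\gamma)^2L'(\rho,\pi)^kL'(1-\rho,\tilde\pi)^k\\
=\frac{G(k+2)^2}{G(2k+3)}\,\kappa^{k^2}\LL^{k(k+2)}\Big(1+O\Big(\frac1\LL\Big)\Big).
\end{multline}
\end{thm}

For a zero on the critical line, the product of derivatives is $|L'(\rho,\pi)|^{2k}$. So \eqref{HKO} is the analogue of \eqref{hko}, with $\mathcal N\LL$ in the role of $N(T)$ and $\kappa^{k^2}$ in the role of $a(k)$.

Theorem \ref{density} also quantifies the repulsion of zeros by large values.

\begin{cor}\label{gaps}
Assume the Riemann Hypothesis for the family, let $1\le k<n$, and let $q$ be large. Under the average $\E_0$ tilted by $V_k$, the probability that a zero lies within $k/9$ mean spacings of $\frac12+it$ is $O(0.91^k)$, with an absolute constant.
\end{cor}

\subsection{A case of the ratio conjecture}

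Fix $B\ge1$. On the product of the lines $\Re z_j=B+1$ consider the complex measure
$$d\mathfrak n(z):=\frac1{k!\,(2\pi i)^k}\prod_{i\ne j}(z_i-z_j)\prod_{j=1}^k\frac{e^{z_j}\,dz_j}{z_j^{2k}}.$$
Its density is $O(\prod_j|z_j|^{-2})$.

\begin{thm}\label{ratios}
Let $1\le k<n$ and $Q\ge0$. Let $a_1,\dots,a_Q,b_1,\dots,b_Q$ have real parts in $[-B,B]$, and put $H:=2+\sum_i(|a_i|+|b_i|)$. Then
\begin{multline*}
\E_2\bigg[V_k(s,\pi)\prod_{i=1}^Q\frac{L(\frac12+s+a_i/\LL,\pi)}{L(\frac12+s+b_i/\LL,\pi)}\bigg]\\
=(\kappa\LL)^{k^2}\bigg(\int\prod_{j=1}^k\prod_{i=1}^Q\frac{z_j+b_i}{z_j+a_i}\,d\mathfrak n(z)+O\Big(\frac{H^{O(1)}}\LL\Big)\bigg).
\end{multline*}
\end{thm}

If the Riemann Hypothesis holds and all $\Re b_i>0$, we may replace $\E_2$ by $\E_0$. The theorem is then the leading term of the ratio conjecture, with no conjugated $L$-function in the denominator. The case $Q=0$ supplies the denominator of $\mathcal D_k(f)$, with the constant $\int d\mathfrak n=f_U(k)$ predicted by Keating and Snaith \cite{KeS}.

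\subsection{A reciprocity formula}

Let $\lambda=(\lambda_p)_{p\ne\ell}$ be a collection of partitions, almost all empty, with at most $n$ parts each and at most $n-1$ parts for $p=q$. We put
$$\|\lambda\|:=\prod_pp^{|\lambda_p|},\qquad s_\lambda(\pi):=\prod_ps_{\lambda_p}(\pi_p).$$
Here $s_{\lambda_p}(\pi_p)$ is the Schur polynomial in the inverse roots of the Euler factor at $p$. It vanishes if $\lambda_p$ has more parts than there are roots. We write the functional equation as $L(\frac12+s,\pi)=X(s,\pi)L(\frac12-s,\tilde\pi)$.

Let $\mathcal A_k$ be the set of ordered isobaric sums
\begin{equation}\label{isobaric}
\sigma=\sigma_1|\cdot|^{iy_1}\boxplus\dots\boxplus\sigma_r|\cdot|^{iy_r},\qquad y_j\in\R,
\end{equation}
of total degree $k$, where the $\sigma_j$ are cuspidal and unramified at all primes $p\ne\ell$. Let $\omega_\sigma(q)$ be the product of the Satake parameters of $\sigma$ at $q$.

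\begin{thm}\label{reciprocity}
Let $1\le k<n$. For $0\le\theta\le1$ there is a complex measure $\mathfrak m_\theta$ on $\mathcal A_k$, independent of $q$ and $\lambda$ and given by \eqref{measure}, such that for every $A>0$
\begin{multline*}
\eta_q\,\E_0\big[X(s,\pi)^{-k}s_\lambda(\pi)\|\lambda\|^{-s}\big]\\
=\frac{q^{k\theta}}{\|\lambda\|^{1/2+\theta}}\int_{\mathcal A_k}\frac{s_\lambda(\sigma)}{\omega_\sigma(q)}\,d\mathfrak m_\theta(\sigma)+O\big((q\|\lambda\|)^{-A}\big).
\end{multline*}
The factor $\eta_q=1+O(q^{-A})$ does not depend on $\lambda$ or $\theta$.
\end{thm}

No restriction is placed on $\|\lambda\|$. The formula turns a Dirichlet series on the critical line, for forms of level $q$ on $\GL(n)$, into the same series on the line $\Re s=1$, for forms of fixed level on $\GL(k)$. On that line absolute values cost only logarithms. This is why we need no hypothesis on zeros.

Several ingredients have precedents. The use of the functional equation to remove all conjugates is modeled on Gonek \cite{Go} and Conrey, Ghosh and Gonek \cite{CGG}. For $n=2$, reading the root number as a Fourier coefficient is familiar from \cite{ILS}. Blomer \cite{Bl2} exploited the fact that a large level eliminates terms of the Kuznetsov formula on $\GL(n)$, and our descent to $\GL(k)$ resembles Jacquet's intermediate Kloosterman integrals \cite{Jac}. The integral defining $\mathfrak n$ is the limiting form of those in \cite{CFKRS}. Moments of large degree on $\GL(n)$ have been studied through periods by Blomer \cite{Bl1}, Jana \cite{Jan}, Tsuzuki \cite{Ts}, and Jana and Nunes \cite{JN}. From the last two papers we borrow the auxiliary supercuspidal place, which removes the continuous spectrum on $\GL(n)$.

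\section{Proof of Theorem \ref{reciprocity}}

\subsection{The Kuznetsov formula}

Let $G_d=\GL_d$, let $U_d$ be its upper unipotent subgroup, and let $[U_d]=U_d(\Q)\backslash U_d(\A)$. Let $\psi$ be the standard character of $\A/\Q$, and put $\psi(u)=\psi(\sum_iu_{i,i+1})$ on $U_d$. Additive measures are self-dual. For diagonal $t$ let $\delta_d(t)=\prod_i|t_i|^{d+1-2i}$. A Schwartz function on $G_d(\R)$ is one whose derivatives all decay faster than any power of $\|g\|+\|g^{-1}\|$. On $G_d(\Q_p)$ it is a locally constant function of compact support.

For a Schwartz function $F$, local or global, put $\xi_F(g):=\int_{U_d}F(ug)\psi(u)\,du$. For $F=\otimes_vF_v$ let
\begin{equation}\label{J}
\begin{split}
J_d(F)&:=\int_{[U_d]^2}\sum_{\gamma\in G_d(\Q)}F(u_1^{-1}\gamma u_2)\,\psi(u_1^{-1}u_2)\,du_1du_2\\
&=\int_{[U_d]}\sum_{\gamma\in U_d(\Q)\backslash G_d(\Q)}\xi_F(\gamma u)\psi(u)\,du.
\end{split}
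\end{equation}
The Whittaker model of a generic unitary local representation $\sigma_v$ has the invariant norm $\|W\|^2=\int_{U_{d-1}\backslash G_{d-1}}|W|^2$. Summing over an orthonormal basis, we set
$$\mathcal B(\sigma_v,F_v):=\sum_W(\sigma_v(F_v)W)(1)\,\overline{W(1)}.$$
For non-increasing $\lambda,\nu\in\Z^d$ let $p^\lambda=\diag(p^{\lambda_i})$ and
$$F_p^{\lambda,\nu}(g):=\delta_d(p^{\lambda+\nu})^{-1/2}\,\mathbf 1_{G_d(\Z_p)}(p^{-\lambda}gp^\nu).$$
The function $\xi_{d,p}^\lambda$ attached to $F_p^{\lambda,0}$ is right $G_d(\Z_p)$-invariant, is supported on $U_d(\Q_p)p^\lambda G_d(\Z_p)$, and equals $\delta_d(p^\lambda)^{1/2}$ at $p^\lambda$.

We use the following known spectral expansion. Let $S\ni\infty$ be a finite set of places, and suppose that $F_p=F_p^{\lambda_p,\nu_p}$ for $p\notin S$. Then
\begin{equation}\label{spectral}
J_d(F)=\int\frac{\prod_{v\in S}\mathcal B(\sigma_v,F_v)}{\mathcal H^S(\sigma)}\prod_{p\notin S}s_{\lambda_p}(\sigma_p)\overline{s_{\nu_p}(\sigma_p)}\,d\sigma,
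\end{equation}
where
$$\mathcal H^S(\sigma):=\prod_jL^S(1,\sigma_j,\Ad)\prod_{i\ne j}L^S(1+iy_i-iy_j,\sigma_i\times\tilde\sigma_j).$$
Here $\sigma$ runs over the sums \eqref{isobaric} of degree $d$ which are unramified outside $S$. The measure $d\sigma$ is the product of counting measure in the $\sigma_j$, Lebesgue measure in the $y_j$, and a positive constant depending only on $S$, the Haar measures and the degrees of the $\sigma_j$.

Formula \eqref{spectral} is Langlands' decomposition of the kernel in \eqref{J}, to which only generic representations contribute. The factor $\mathcal H^S$ comes from the Rankin--Selberg formula for the norm of a cusp form and Shahidi's formula for the Whittaker coefficient of an Eisenstein series. The local factors take the stated form because the Jacquet integral is an isometry, up to a constant depending only on measures \cite[Appendix A]{FLO}. See also \cite[\S4]{JN}.

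Let $C(\sigma):=\prod_jC(\sigma_j)(2+|y_j|)$, where $C(\sigma_j)$ is the analytic conductor. By Brumley's results \cite{Br}, \cite[Appendix]{La}, there are $O(Y^{O(1)})$ cuspidal representations of given degree and conductor at most $Y$. Moreover, for fixed $S$, the reciprocal of each factor of $\mathcal H^S(\sigma)$ is $\ll C(\sigma)^{O(1)}$. Together with the next lemma, this makes \eqref{spectral} absolutely convergent.

\begin{lemma}\label{bessel}
Fix $S$ and Schwartz functions $F_v$ for $v\in S$. The product $\prod_{v\in S}\mathcal B(\sigma_v,F_v|\det|^\theta)$ is $O_A(C(\sigma)^{-A})$, uniformly for $0\le\theta\le1$. For $\sigma=\boxplus_j|\cdot|^{iy_j}$ it is a smooth function of $(\theta,y)$.
\end{lemma}

\begin{proof}
At infinity, the Sobolev inequality on $U_{d-1}\backslash G_{d-1}$ gives $|W(1)|\ll\sum_D\|\sigma_\infty(D)W\|$, for finitely many fixed differential operators $D$. Hence the functional $W\mapsto(\sigma_\infty(F)W)(1)$ has norm $O_F(1)$. By the Dixmier--Malliavin theorem $F$ is a finite sum of convolutions $F_1*F_2^*$, and Cauchy--Schwarz gives $\mathcal B(\sigma_\infty,F)\ll_F1$. Applying central differential operators to $F$ improves this to rapid decay in the infinitesimal character. By the Banach--Steinhaus theorem the bound is uniform on bounded sets of Schwartz functions.

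At a finite place, the sum defining $\mathcal B$ involves only vectors fixed by a given compact open subgroup. For these $|W(1)|\ll\|W\|$, so $\mathcal B\ll1$. The existence of such a vector also bounds the local conductor. This proves the first claim.

For the second, realize the principal series on the maximal compact subgroup. There $\sigma_v(F_v|\det|^\theta)$ has a kernel which is smooth in all variables, including $\theta$ and $y$. By the isometry quoted above, $\mathcal B$ is a constant times the result of applying the Jacquet functional in one variable and its conjugate in the other. That functional is a distribution which is entire in $y$ (for the real place see \cite[Theorem 15.4.1]{Wa}).
\end{proof}

The same Sobolev inequality gives $w_\pi\ll_qC(\pi)^{O(1)}$. Hence, for fixed $q$, the decay of $h$ justifies the interchanges and contour shifts that we perform inside $\E_c$.

\subsection{The root number as a Fourier coefficient}

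Put $m:=n-k$ and
$$\Pi:=\begin{pmatrix}0&1_m\\ q1_k&0\end{pmatrix}\in G_n(\Q_q).$$
Let $K_q\subset G_n(\Z_q)$ be the group of matrices with last row $\equiv(0,\dots,0,1)\bmod q$.

Suppose that a cuspidal $\pi$ satisfies the conditions defining $\mathcal F_q$ away from $q$, and that $\pi_q$ has a nonzero $K_q$-fixed vector. Since $\tau(-1)=-1$, the central character of $\pi_q$ is odd, and therefore ramified. Hence $\pi\in\mathcal F_q$, and $\pi_q=\pi'\boxplus\chi$ with $\pi'$ unramified and $\chi$ a character of conductor $q$. The $K_q$-fixed vectors form a line, spanned by the newvector $W_q$ with $W_q(1)=1$. By \cite{Mi},
\begin{equation}\label{newvector}
W_q(q^\lambda)=\delta_n(q^\lambda)^{1/2}s_\lambda(\pi_q)
\end{equation}
for partitions with $\lambda_n=0$. The Cauchy identity then gives $\|W_q\|^2=L(1,\pi'\times\tilde\pi')=L(1,\pi_q,\Ad)$.

\begin{lemma}\label{root}
For $1\le k<n$ we have $W_q(\Pi)=q^{k(m-1)/2}\,\varepsilon(\tfrac12,\pi_q,\psi)^k$.
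\end{lemma}

\begin{proof}
Let $\mathsf w_d$ be the antidiagonal permutation matrix, and put
$$\widehat W(g):=W_q\big(\mathsf w_n\,{}^tg^{-1}\diag(1_k,\mathsf w_m)\big).$$
This is a $\overline\psi$-Whittaker function. It is right invariant under the matrices of $G_n(\Z_q)$ whose $(k+1)$-th column is $\equiv e_{k+1}\bmod q$.

We apply the local functional equation \cite[Theorem 2.7]{JPSS} to $W_q$ and the spherical vector of $1\boxplus\dots\boxplus1$ on $G_k$. By \eqref{newvector} their zeta integral is $L(s,\pi_q)^k$. Thus, for $\Re s$ sufficiently negative,
\begin{multline}\label{lfe}
\int_{U_k\backslash G_k}\int_{M_{(m-1)\times k}}\widehat W\begin{pmatrix}g&&\\x&1_{m-1}&\\&&1\end{pmatrix}W'(g)\,|\det g|^{1-s-m/2}\,dx\,dg\\
=\varepsilon(\tfrac12,\pi_q,\psi)^kq^{k(1/2-s)}L(1-s,\tilde\pi_q)^k,
\end{multline}
where $W'$ is spherical and $W'(1)=1$.

The integrand vanishes unless $x$ is integral. Indeed, let $j\le n-1$ be the last row of the $n\times n$ matrix in which $x$ is not integral, and call that row of $x$ $x_j$. By right invariance we may take the later rows of $x$ to be zero. For $v\in\Z_q^k$, right multiplication by $1+\sum_{i\le k}v_iE_{i,j+1}$ preserves $\widehat W$. Moving this matrix to the left shows that it also multiplies $\widehat W$ by $\overline\psi(x_j\cdot v)$, which is not $1$ for some $v$.

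So the inner integral is $\widehat W(\diag(g,1_m))$. At $g=q^\nu$ this vanishes unless $\nu_1\ge\dots\ge\nu_k\ge-1$. Comparing the lowest powers of $q^s$ in \eqref{lfe}, we get
$$\widehat W(\diag(q^{-1}1_k,1_m))\,q^{k(1-m/2)}=\varepsilon(\tfrac12,\pi_q,\psi)^kq^{k/2}.$$
Finally, $\widehat W(\diag(q^{-1}1_k,1_m))=W_q(\Pi\diag(\mathsf w_k,1_m))=W_q(\Pi)$.
\end{proof}

\subsection{The spectral side}

We treat two cases together:
$$\text{(I)}\quad1\le k<n,\ \ \nu=0;\qquad\qquad\text{(II)}\quad k=0,\ \ \|\nu\|\le\sqrt q.$$
In case (II) we have $m=n$, $\Pi=1$ and $\nu_q=0$. In both cases $\lambda$ is arbitrary. We choose $F$ on $G_n(\A)$ as follows.

At $p\ne\ell,q$ we take $F_p=F_p^{\lambda_p,\nu_p}$. At $q$ we take
$$F_q(g)=\delta_n(q^{\lambda_q})^{-1/2}\,\mathbf 1_{K_q}(q^{-\lambda_q}g\Pi),$$
so that $\mathcal B(\pi_q,F_q)=\mathrm{vol}(K_q)\,s_{\lambda_q}(\pi_q)\overline{W_q(\Pi)}/\|W_q\|^2$.

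At $\ell$, fix a Whittaker function of $\tau$ with $W(1)\ne0$, and let $e$ be the idempotent of a compact open subgroup fixing it. The Bernstein centre \cite{Be} contains an element which acts by $\varepsilon(\frac12,\pi_\ell,\psi)^{-k}$ on the unramified twists $\pi_\ell$ of $\tau$, and by zero on all other irreducible representations. We let $F_\ell$ be its convolution with $e$. On the unitary unramified twists of $\tau$ we then have $\mathcal B(\pi_\ell,F_\ell)=\varepsilon(\frac12,\pi_\ell,\psi)^{-k}\mathcal B(\tau,e)$, and $\mathcal B(\tau,e)>0$.

At infinity, the function
$$h(\mu)^2\prod_{j=1}^n\frac{\Gamma_\R(\frac12+\mu_j)^k}{\Gamma_\R(\frac12-\mu_j)^k}$$
is symmetric, entire and rapidly decreasing in vertical strips. So it is the spherical transform of a bi-$O(n)$-invariant Schwartz function (see \cite{An}), which we take as $F_\infty$.

Because of $F_\ell$, only cuspidal terms appear in \eqref{spectral}. By Lemma \ref{root}, applied to $\pi_q|\det|^{it}$, we obtain
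\begin{equation}\label{specside}
J_n(F)=c_q\,q^{k(m-1)/2}\,\mathcal N\,\E_0\bigg[X(s,\pi)^{-k}s_\lambda(\pi)\overline{s_\nu(\pi)}\,\frac{\|\nu\|^s}{\|\lambda\|^s}\bigg].
\end{equation}
Here $c_q>0$ is independent of $k,\lambda,\nu$ and $h$, and $\mathcal N\E_0$ denotes the unnormalized sum.

\subsection{The geometric side}

Let $\Omega\subset G_n$ be the closed subvariety of matrices whose lower left $m\times m$ block lies in $U_m$. It is stable under $U_n$ on both sides.

\begin{lemma}\label{cell}
The terms $\gamma\notin\Omega(\Q)$ contribute $O((q\|\lambda\|)^{-A})$ to $J_n(F)$, for every $A>0$.
\end{lemma}

\begin{proof}
In \eqref{J} we take $u_1,u_2$ with entries in $[0,1]\times\widehat\Z$. The finite part of $F$ is $\ll(q\|\lambda\|)^{O(1)}$. If it is nonzero at $u_1^{-1}\gamma u_2$, then for a fixed integer $c$
\begin{equation}\label{denominators}
q\ell^c\|\nu\|\,\gamma\in M_n(\Z),\qquad|\det\gamma|\asymp\frac{\|\lambda\|}{q^k\|\nu\|}.
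\end{equation}

Let $a$ be the first nonzero entry in the last row of $\gamma$, and let $j$ be its position. Neither changes on multiplying by $U_n$ on either side. On the support of $F_q$, the first $m$ entries of the last row are $\equiv(0,\dots,0,1)\bmod q\Z_q$, because $\lambda_q$ has at most $n-1$ parts. So either $j<m$ and $a\in q\Z_q$, or $j=m$ and $a\in1+q\Z_q$. The denominator of $a$ divides $\ell^c\|\nu\|\ll\sqrt q$. Hence, unless $(j,a)=(m,1)$, we have $\|\gamma\|\gg\sqrt q$. With the determinant in \eqref{denominators} this gives $\|\gamma\|\gg(q\|\lambda\|)^{c'}$ for a fixed $c'>0$. These terms are negligible, by the decay of $F_\infty$ and the first condition in \eqref{denominators}.

The matrices with $(j,a)=(m,1)$ form a union of double cosets of $U_n(\Q)$, which contains $\Omega(\Q)$. Each has a monomial representative, say $\gamma e_i=t_ie_{w(i)}$, with $w(m)=n$ and $t_m=1$. Its contribution vanishes unless $\psi(\gamma u\gamma^{-1})=\psi(u)$ on $U_n(\A)\cap\gamma^{-1}U_n(\A)\gamma$. Taking $u=1+xE_{i,i+1}$, we see that $w(i)<w(i+1)$ must imply $w(i)=w(i+1)-1$ and $t_i=t_{i+1}$. Descending from $i=m-1$, we get $w(i)=i+k$ and $t_i=1$ for all $i\le m$. Thus $\gamma\in\Omega(\Q)$.
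\end{proof}

In case (II) we have $\Omega=U_n$, and its contribution is
$$\xi_F(1)=c_h\mathbf 1_{\lambda=\nu},\qquad c_h:=\xi_{F_\infty}(1)\,\xi_{F_\ell}(1).$$
We claim that $c_h>0$. For $v=\infty,\ell$ we have $F_v=F_v'*F_v'^*$, where $F'_\infty$ has spherical transform $h$ and $F'_\ell=F_\ell$. Therefore $\xi_{F_v}(1)=\int_{U_n\backslash G_n}|\xi_{F'_v}|^2$. The integral of $\xi_{F'_v}$ against a Whittaker function $W$ is $(\sigma_v(F'_v)W)(1)$. At $\ell$ this is nonzero for the function $W$ fixed above. At infinity it equals $h(\mu)W_\mu(1)$ for the completed spherical Whittaker function $W_\mu$. This is nonzero for generic $\mu$, since $W_\mu(1)$ is entire and is positive at $\mu=0$ by Stade's integral formula \cite{St}. So $\xi_{F'_v}\ne0$, as claimed.

We put $\eta_q:=c_q\mathcal N/c_h$. From \eqref{specside} we obtain
\begin{equation}\label{orthogonality}
\eta_q\,\E_0\bigg[s_\lambda(\pi)\overline{s_\nu(\pi)}\,\frac{\|\nu\|^s}{\|\lambda\|^s}\bigg]=\mathbf 1_{\lambda=\nu}+O\big((q\|\lambda\|)^{-A}\big)\qquad(\|\nu\|\le\sqrt q).
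\end{equation}
The case $\lambda=\nu=0$ gives $\eta_q=1+O(q^{-A})$. In particular $\mathcal N>0$, and the values of $\mathcal N$ for two choices of $h$ have the same order of magnitude.

\subsection{Descent to $\GL(k)$}

We now take case (I). The cosets in $U_n(\Q)\backslash\Omega(\Q)$ are represented by
$$\begin{pmatrix}0&\gamma'\\1_m&0\end{pmatrix}\begin{pmatrix}1_m&x'\\0&1_k\end{pmatrix},\qquad\gamma'\in U_k(\Q)\backslash G_k(\Q),\quad x'\in M_{m\times k}(\Q).$$
In the second line of \eqref{J} write $u=\left(\begin{smallmatrix}1_m&x\\0&1_k\end{smallmatrix}\right)\diag(u_1,u_2)$, with $u_1\in U_m$ and $u_2\in U_k$. The sum over $x'$ unfolds the integral over $x$ to $M_{m\times k}(\A)$. Moreover,
$$\begin{pmatrix}0&\gamma'\\1_m&0\end{pmatrix}u=\begin{pmatrix}1_k&0\\0&u_1\end{pmatrix}\begin{pmatrix}0&\gamma'u_2\\1_m&u_1^{-1}xu_2\end{pmatrix}.$$
The first factor multiplies $\xi_F$ by $\overline\psi(u_1)$, and the substitution $x\mapsto u_1xu_2^{-1}$ preserves $x_{m,1}$. So the contribution of $\Omega(\Q)$ is
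\begin{equation}\label{descent}
\int_{[U_k]}\sum_{\gamma'}\xi^\flat(\gamma'u_2)\psi(u_2)\,du_2,\qquad
\xi^\flat(g):=\int\xi_F\begin{pmatrix}0&g\\1_m&x\end{pmatrix}\psi(x_{m,1})\,dx.
\end{equation}
This has the shape of \eqref{J} on $G_k$. It remains to compute the local factors of $\xi^\flat$.

Let $p\ne\ell,q$. On $U_n(\Q_p)p^{\lambda_p}G_n(\Z_p)$, the largest absolute value of an $m\times m$ minor of the last $m$ rows is $p^{-\lambda_{p,k+1}-\dots-\lambda_{p,n}}$. The minors of $(1_m\ x)$ include $1$ and all $\pm x_{ij}$. So $\xi^\flat_p=0$ unless $\lambda_p$ has at most $k$ parts. In that case only integral $x$ contribute, and
$$\xi_p^\flat(g)=\xi_{n,p}^{\lambda_p}(\diag(g,1_m))=p^{-m|\lambda_p|/2}\,\xi_{k,p}^{\lambda_p}(g).$$

At $q$ we use
$$\begin{pmatrix}0&g\\1_m&x\end{pmatrix}\Pi=\begin{pmatrix}qg&0\\0&1_m\end{pmatrix}\begin{pmatrix}1_k&0\\qx&1_m\end{pmatrix}.$$
The minors show again that $\lambda_q$ has at most $k$ parts and that $qx$ is integral. The congruence defining $K_q$ says that the last row of $x$ is integral. These $x$ form a set of volume $q^{k(m-1)}$, on which the last matrix lies in $K_q$ and $\psi(x_{m,1})=1$. Hence
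$$\xi_q^\flat(g)=q^{k(m-1)}q^{-m|\lambda_q|/2}\,\xi_{k,q}^{\lambda_q-(1,\dots,1)}(g).$$

For $v=\infty,\ell$, let $U'$ be the subgroup of $U_n$ with upper left block $1_k$. Then $\xi_v^\flat=\xi_{F_v^\flat}$, where
$$F_v^\flat(g):=\int_{U'}\int F_v\left(u\begin{pmatrix}0&g\\1_m&x\end{pmatrix}\right)\psi(u)\psi(x_{m,1})\,dx\,du.$$
The variables $(u,g,x)$ give an isomorphism of varieties $U'\times G_k\times M_{m\times k}\simeq\Omega$, and $\Omega$ is closed in $G_n$. So $F_v^\flat$ is a Schwartz function. It does not depend on $q$ or $\lambda$.

If some $\lambda_p$ has more than $k$ parts, both \eqref{descent} and $s_\lambda(\sigma)$ vanish, and the theorem follows. Otherwise \eqref{descent} equals $q^{k(m-1)}\|\lambda\|^{-m/2}J_k(F^\flat)$, where $F_p^\flat=F_p^{\lambda_p,0}$ for $p\ne\ell,q$ and $F_q^\flat=F_q^{\lambda_q-(1,\dots,1),0}$. By the product formula, every term of $J_k(F^\flat)$ has $|\det\gamma'|_\infty|\det\gamma'|_\ell=\|\lambda\|/q^k$. We may therefore multiply $F^\flat_\infty$ and $F_\ell^\flat$ by $|\det|^z$, provided we insert the factor $(q^k/\|\lambda\|)^z$. We take $z=\theta-(m-1)/2$ and apply \eqref{spectral} with $d=k$ and $S=\{\infty,\ell\}$. Comparison with \eqref{specside} gives Theorem \ref{reciprocity}, with
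\begin{equation}\label{measure}
d\mathfrak m_\theta(\sigma):=\frac1{c_h\,\mathcal H^S(\sigma)}\prod_{v\in S}\mathcal B\big(\sigma_v,F_v^\flat|\det|^{\theta-(m-1)/2}\big)\,d\sigma.
\end{equation}
\qed

\section{Proof of Theorem \ref{ratios}}

Throughout this section $S=\{\infty,\ell\}$ and $\theta=(B+1)/\LL$. Let $R(s,\pi)$ be the product of ratios in the theorem, and put
$$R^*(\sigma):=\prod_{i=1}^Q\frac{L^S(1+\theta+a_i/\LL,\sigma)}{L^S(1+\theta+b_i/\LL,\sigma)},\qquad
\mathcal K(\sigma):=\frac{q^{k\theta}}{\omega_\sigma(q)}\,L^S(1+\theta,\sigma)^{2k}.$$

\subsection{Passing to the line $\Re s=1$}

We first show that
\begin{equation}\label{transfer}
\eta_q\,\E_2[V_kR]=\int_{\mathcal A_k}\mathcal KR^*\,d\mathfrak m_\theta+O(q^{-A}).
\end{equation}
The Euler factor of $\pi$ at $\ell$ is trivial. At the other primes we use the Cauchy identity in the form
$$\prod_j\frac{\prod_i(1-y_i\alpha_j)}{\prod_i(1-x_i\alpha_j)}=\sum_\lambda s_\lambda(x/y)\,s_\lambda(\alpha).$$
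Here $s_\lambda(x/y)$ is a homogeneous polynomial in $(x,-y)$ with non-negative coefficients, and it does not depend on the number of variables $\alpha_j$. With the functional equation, this gives
$$V_k(s,\pi)R(s,\pi)=X(s,\pi)^{-k}\sum_\lambda c(\lambda)s_\lambda(\pi)\|\lambda\|^{-1/2-s}.$$
Setting all $\alpha_j=1$ shows that
$$\sum_{\|\lambda\|=M}|c(\lambda)|\,s_\lambda(1^n)\le d_{2n(k+Q)}(M)\,M^{B/\LL},$$
where $d_j$ is the $j$-fold divisor function. Since $|s_\lambda(\pi)|\le s_\lambda(1^n)\|\lambda\|^{1/2}$, the series converges absolutely on $\Re s=2$.

As $h^2X^{-k}$ is entire, we can move each term to $\Re s=0$ and apply Theorem \ref{reciprocity}. The errors add up to $O(q^{-A})$. By Cauchy--Schwarz and the convexity bound,
$$\sum_\lambda\frac{|c(\lambda)s_\lambda(\sigma)|}{\|\lambda\|^{1+\theta}}\ll_qL^S(1+1/\LL,\sigma\times\tilde\sigma)^{1/2}\ll_qC(\sigma)^{O(1)},$$
so we may sum under the integral over $\mathcal A_k$. Because $k\le n-1$, all $\lambda$ with at most $k$ parts occur. The Cauchy identity for $\sigma$ now gives \eqref{transfer}.

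\subsection{The dual integral}

Let $\mathcal A_k^0$ be the set of $\sigma=\boxplus_j|\cdot|^{iy_j}$ with all $|y_j|\le1$. On it we use the coordinates $z_j=\LL(\theta+iy_j)$.

\begin{lemma}\label{dual}
\textup{(a)} For every fixed $A$ we have $\int|\mathcal K(\sigma)|\,C(\sigma)^A\,d|\mathfrak m_\theta|\ll\LL^{k^2}$. The complement of $\mathcal A_k^0$ contributes $O(\LL^{k^2-1})$.

\textup{(b)} There is a constant $\Phi_0$, independent of $q$ and $B$, with the following property. If $\phi_1,\dots,\phi_k$ are smooth on $\Re z=B+1$ and satisfy $\sup|\phi_j|+\int|\phi_j'|\,|dz|\le1$, then
$$\int_{\mathcal A_k^0}\mathcal K\prod_j\phi_j(z_j)\,d\mathfrak m_\theta=\LL^{k^2}\bigg(\Phi_0\int\prod_j\phi_j(z_j)\,d\mathfrak n+O\Big(\frac1\LL\Big)\bigg).$$
\end{lemma}

\begin{proof}
(a) Suppose that exactly $e$ of the $\sigma_j$ are the trivial character, say the first $e$. The others have entire $L$-functions, which we estimate by convexity. For the trivial ones we use $\zeta^S(1+\theta+iy)\ll(2+|y|)^2/(\theta+|y|)$ and $1/\zeta^S(1+iy)\ll|y|$. Together with Brumley's bounds, this gives
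$$\frac{\mathcal K(\sigma)}{\mathcal H^S(\sigma)}\ll C(\sigma)^{O(1)}\prod_{i<j\le e}|y_i-y_j|^2\prod_{j\le e}(\theta+|y_j|)^{-2k}.$$
By Lemma \ref{bessel}, the powers of $C(\sigma)$ are harmless, and the sums and integrals over the non-trivial components converge. After the substitution $y_j=\theta x_j$, what remains is
$$\ll\theta^{-e(2k-e)}\int_{\R^e}\prod_{j\le e}(1+|x_j|)^{2(e-1)-2k}\,dx.$$
The integral converges, and $e(2k-e)=k^2-(k-e)^2$. When $e=k$, the region where some $|x_j|>1/\theta$ gains a further factor $\theta$.

(b) The function $Z(s):=s\zeta^S(1+s)$ is entire and has no zeros in $\Re s\ge0$. On $\mathcal A_k^0$ we have $q^{k\theta}/\omega_\sigma(q)=e^{z_1+\dots+z_k}$, so that
$$\mathcal K\,d\mathfrak m_\theta=\LL^{k^2}\,\Phi(\theta,y)\,d\mathfrak n(z).$$
Here $\Phi$ is a constant times
$$\frac{\prod_jZ(\theta+iy_j)^{2k}}{\prod_{i\ne j}Z(iy_i-iy_j)}\prod_{v\in S}\mathcal B\big(\sigma_v,F_v^\flat|\det|^{\theta-(m-1)/2}\big).$$
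This function is independent of $q$, and it is smooth by Lemma \ref{bessel}. With $\Phi_0:=\Phi(0,0)$, Taylor's formula gives
$$\Phi(\theta,y)=\Phi_0+\frac1\LL\sum_jc_jz_j+O\Big(\frac1\LL+\frac1{\LL^2}\sum_j|z_j|^2\Big)$$
for certain constants $c_j$. We integrate over $|\Im z_j|\le\LL$. Since the density of $\mathfrak n$ is $O(\prod|z_j|^{-2})$, the remainder contributes $O(1/\LL)$, and so does extending the range in the term $\Phi_0$.

For the linear terms we expand $\prod_{i\ne j}(z_i-z_j)$ into monomials. This leaves products of integrals $\int_{|\Im z|\le\LL}z^{-j}e^z\phi(z)\,dz$ with $j\ge1$. Each of these is $O(1)$, by one integration by parts.
\end{proof}

To apply the lemma we must bound $R^*$. Write $-\frac{L'}{L}(s,\sigma)=\sum_M\Lambda_\sigma(M)M^{-s}$. The positivity of Rankin--Selberg coefficients gives the standard estimate
\begin{equation}\label{primes}
\sum_M|\Lambda_\sigma(M)|\,M^{-1-u}\ll\frac1u+\log C(\sigma)\qquad(0<u\le2);
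\end{equation}
see \cite{ST}. Put $\epsilon=\min(1,H/\LL)$. For $M\ge2$ we have
$$\frac{|M^{-a_i/\LL}-M^{-b_i/\LL}|}{M^\theta\log M}\ll\frac{\min(1,\epsilon\log M)}{M^{1/\LL}\log M}\ll\int_0^\epsilon M^{-u-1/\LL}\,du.$$
By \eqref{primes} it follows that $\log R^*(\sigma)\ll\log(HC(\sigma))$, and hence $R^*(\sigma)\ll(HC(\sigma))^{O(1)}$. On $\mathcal A_k^0$ we have more precisely
$$R^*(\sigma)=\prod_j\phi(z_j)+O\Big(\frac{H^{O(1)}}\LL\Big),\qquad\phi(z):=\prod_{i=1}^Q\frac{z+b_i}{z+a_i}.$$
For $H\le\sqrt\LL$ this follows from $\zeta^S(1+s)=Z(s)/s$. For larger $H$ it follows from the upper bound. Also $\sup|\phi|+\int|\phi'|\,|dz|\ll H^Q$, since $\Re(z+a_i)\ge1$. So \eqref{transfer} and Lemma \ref{dual} yield
\begin{equation}\label{almost}
\E_2[V_kR]=\LL^{k^2}\bigg(\Phi_0\int\prod_j\phi(z_j)\,d\mathfrak n+O\Big(\frac{H^{O(1)}}\LL\Big)\bigg).
\end{equation}

\subsection{The value of $\Phi_0$}

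We compute one average in two ways. Let $M$ be a large fixed integer, and for $\Re s=2$ put
\begin{equation*}
\begin{split}
D(s,\pi)&:=\frac1{2\pi i}\int_{(1)}L\Big(\frac12+s+\frac u\LL,\pi\Big)^k\,\frac{e^{u/2}\,du}{u^{M+1}}\\
&=\frac1{M!}\sum_{\|\nu\|\le\sqrt q}\frac{s_\nu(1^k)s_\nu(\pi)}{\|\nu\|^{1/2+s}}\Big(\frac12-\frac{\log\|\nu\|}\LL\Big)^M.
\end{split}
\end{equation*}
Let $I:=\E_2[L(\frac12-s,\tilde\pi)^kD(s,\pi)]$. The integrand is entire. We move to $\Re s=-2$, expand $L(\frac12-s,\tilde\pi)^k$, move each term to $\Re s=0$, and apply the complex conjugate of \eqref{orthogonality}. Since $\sum_\nu s_\nu(1^k)^2\|\nu\|^{-s}=\zeta^S(s)^{k^2}$, dominated convergence gives
$$I\sim\frac1{2\pi i}\int_{(1)}\zeta^S\Big(1+\frac u\LL\Big)^{k^2}\frac{e^{u/2}\,du}{u^{M+1}}\sim\frac{(\kappa\LL)^{k^2}}{2^{k^2+M}(k^2+M)!}.$$

On the other hand, we can apply \eqref{almost} under the integral defining $D$, with $Q=k$, $a_i=u$ and $b_i=0$. The error is integrable if $M$ is large. Taking residues at $z_j\in\{0,-u\}$, we find
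$$\int\prod_j\Big(\frac{z_j}{z_j+u}\Big)^kd\mathfrak n=u^{-k^2}+\sum_{j=1}^ke^{-ju}p_j(u),$$
with Laurent polynomials $p_j$. The first term is the residue at the origin: the product $\prod_{i\ne j}(z_i-z_j)$ is homogeneous, and its coefficient of $(z_1\cdots z_k)^{k-1}$ is $k!$. The other terms integrate to zero against $e^{u/2}u^{-M-1}$, as we see by moving $u$ to the right. Hence
$$I=\frac{(\Phi_0+o(1))\,\LL^{k^2}}{2^{k^2+M}(k^2+M)!}.$$
Therefore $\Phi_0=\kappa^{k^2}$, and \eqref{almost} becomes Theorem \ref{ratios}.\qed

\section{Proof of Theorem \ref{density} and Theorem \ref{discrete}}

We begin by identifying the kernel.

\begin{lemma}\label{kernel}
We have $\int d\mathfrak n=f_U(k)$, and for $y\ge0$
$$\int\sum_{j=1}^ke^{-yz_j}\,d\mathfrak n(z)=-f_U(k)\,P_U^k(y)\,\mathbf 1_{y<1}.$$
\end{lemma}

\begin{proof}
If $y\ge1$, we move $z_j$ to the right in the $j$-th term and get zero. If $y<1$, we replace all the lines by circles around the origin. With $(a)_j$ the rising factorial, we have
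$$\frac1{2\pi i}\oint(-z)^j\,\frac{e^z\,dz}{z^{2k}}=\frac{(1-2k)_j}{(2k-1)!}.$$
Up to the factor $(2k-1)!$, these are the moments $(\alpha+1)_j$ of the Laguerre weight $x^\alpha e^{-x}/\Gamma(\alpha+1)$, evaluated at $\alpha=-2k$.

For an integer $\alpha\ge0$, let $\langle\cdot\rangle$ denote integration against $\frac1{k!}\prod_{i<j}(x_i-x_j)^2$ and $k$ copies of this weight. Then $\langle1\rangle=\prod_{j=0}^{k-1}j!\,(\alpha+1)_j$. By a formula of Haagerup and Thorbj{\o}rnsen for complex Wishart matrices \cite[Theorem 6.4]{HT},
$$\Big\langle\sum_jx_je^{yx_j}\Big\rangle=\langle1\rangle\,k(k+\alpha)\,\frac{{}_2F_1(1-k,1-k-\alpha;2;y^2)}{(1-y)^{2k+\alpha}}.$$
The Taylor coefficients in $y$ of both sides are polynomials in $\alpha$, so we may set $\alpha=-2k$ and $x_j=-z_j$. This gives
$$\int d\mathfrak n=(-1)^{k(k-1)/2}\prod_{j=0}^{k-1}\frac{j!\,(1-2k)_j}{(2k-1)!}=f_U(k).$$
It also shows that the function $-f_U(k)^{-1}\int\sum_je^{-yz_j}d\mathfrak n$, which is analytic on $[0,1)$ and equals $-k$ at $y=0$, has derivative
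\begin{equation}\label{hyper}
k^2\,{}_2F_1(1-k,1+k;2;y^2)=k\sum_{j=1}^k\frac{(-1)^{j-1}(k+j-1)!}{(k-j)!\,j!\,(j-1)!}\,y^{2j-2}.
\end{equation}
By \eqref{P}, this function is $P_U^k$.
\end{proof}

In particular, Theorem \ref{ratios} with $Q=0$ gives
\begin{equation}\label{moment}
\E_0[V_k]=\E_2[V_k]=f_U(k)(\kappa\LL)^{k^2}\big(1+O(1/\LL)\big).
\end{equation}

\subsection{Proof of Theorem \ref{discrete}}

Let $|\Re b|\le2\pi$, and take $B=7$ and $Q=1$. Differentiating \eqref{transfer} in $a_1$ at $a_1=b_1=b$, by Cauchy's formula, we see that it also holds for
$$R=\frac{L'}L\Big(\frac12+s+\frac b\LL,\pi\Big),\qquad R^*=\frac{(L^S)'}{L^S}\Big(1+\theta+\frac b\LL,\sigma\Big).$$
By \eqref{primes} we have $R^*\ll\LL+\log C(\sigma)$, uniformly in $b$. The classical bound $\frac{\zeta'}\zeta(1+w)+\frac1w\ll\log(2+|w|)$ for $\Re w\ge0$ shows that, on $\mathcal A_k^0$,
$$R^*=-\sum_j\frac\LL{z_j+b}+O\big(\log(2+|b|)\big).$$
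We apply Lemma \ref{dual}, write $(z_j+b)^{-1}=\int_0^\infty e^{-y(z_j+b)}dy$, and use Lemma \ref{kernel}. The result is
\begin{equation}\label{logder}
\frac{\E_2[V_kR]}\LL=f_U(k)(\kappa\LL)^{k^2}\bigg(\int_0^1P_U^k(y)e^{-by}\,dy+O\Big(\frac{\log(2+|b|)}\LL\Big)\bigg).
\end{equation}

Let $\Lambda(s,\pi)=(q\mathfrak c)^{s/2}L_\infty(s,\pi)L(s,\pi)$, where $\mathfrak c$ is the conductor of $\tau$, and put
$$T(b):=\frac1\LL\,\E_2\bigg[V_k(s,\pi)\,\frac{\Lambda'}\Lambda\Big(\frac12+s+\frac b\LL,\pi\Big)\bigg].$$
The conductor contributes $(\frac12+O(1/\LL))\,\E_0[V_k]$. In the term with $L_\infty'/L_\infty$ we move to $\Re s=0$. No pole is crossed, by the bound on $\Re\mu_{\pi,j}$. On that line
$$\frac{L_\infty'}{L_\infty}\Big(\frac12+it+\frac b\LL,\pi\Big)\ll\log(2+|b|)\,\Big(n-\sum_j(\mu_{\pi,j}+it)^2\Big)^2.$$
The function $(n-\sum_j\mu_j^2)h(\mu)$ satisfies the same conditions as $h$. Applying \eqref{moment} to it, and recalling the remark after \eqref{orthogonality}, we find that this term is $O(\LL^{k^2-1}\log(2+|b|))$. Together with \eqref{logder}, we obtain
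\begin{equation}\label{T}
T(b)=f_U(k)(\kappa\LL)^{k^2}\bigg(\frac12+\int_0^1P_U^k(y)e^{-by}\,dy+O\Big(\frac{\log(2+|b|)}\LL\Big)\bigg).
\end{equation}

Now take $b=2\pi ix$. The function $G_\pi$ is entire and decays rapidly in vertical strips. By the residue theorem,
$$\sum_\gamma G_\pi\Big(i\gamma-\frac b\LL\Big)=\frac1{2\pi i}\bigg(\int_{(2)}-\int_{(-2)}\bigg)G_\pi(s)\,\frac{\Lambda'}\Lambda\Big(\frac12+s+\frac b\LL,\pi\Big)\,ds.$$
On the left line we use $G_\pi(s)=\overline{G_\pi(-\overline s)}$ and $-\frac{\Lambda'}\Lambda(w,\pi)=\overline{\frac{\Lambda'}\Lambda(1-\overline w,\pi)}$. This gives $\mathcal Z_k(x)=T(b)+\overline{T(-\overline b)}$, and \eqref{Z} follows from \eqref{T}.

To prove \eqref{HKO}, note that the Taylor series in $x$ of $G_\pi(i\gamma-2\pi ix/\LL)$ begins with
$$h(\mu_\pi+i\gamma)^2L'(\rho,\pi)^kL'(1-\rho,\tilde\pi)^k\Big(\frac{2\pi x}\LL\Big)^{2k}.$$
The expansion of the explicit kernels in \cite[Theorem 2.7]{Fa} shows that the series of $W_U^k$ begins with
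\begin{equation}\label{vanishing}
\frac{(\pi x)^{2k}}{(2k-1)!!\,(2k+1)!!}=\frac{k!^2}{(2k)!\,(2k+1)!}\,(2\pi x)^{2k}.
\end{equation}
We extract the coefficient of $x^{2k}$ from \eqref{Z} by Cauchy's formula on $|x|=1$. Since
$$f_U(k)\,\frac{k!^2}{(2k)!\,(2k+1)!}=\frac{G(k+2)^2}{G(2k+3)},$$
we obtain \eqref{HKO}.\qed

\subsection{Proof of Theorem \ref{density}}

For each zero, the substitution $t=\gamma-2\pi x/\LL$ gives
$$\frac1{2\pi}\int_{-\infty}^{+\infty}G_\pi(it)\,f\Big(\frac\LL{2\pi}(\gamma-t)\Big)dt=\frac1\LL\int_{-\infty}^{+\infty}f(x)\,G_\pi\Big(i\gamma-\frac{2\pi ix}\LL\Big)dx.$$
If $\gamma$ is not real, this involves a shift of contour. The shift is allowed when $\widehat f$ is smooth and compactly supported, because $f$ is then entire and decays rapidly in horizontal strips. Summing over $\gamma$ and $\pi$, we get
$$\E_0[V_kN_f]=\int_{-\infty}^{+\infty}f(x)\,\mathcal Z_k(x)\,dx.$$
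Under the Riemann Hypothesis no shift is needed and $G_\pi(it)\ge0$. The identity then holds for all $f$ in the second assertion, by Tonelli's theorem applied to $|f|$. In both cases we insert \eqref{Z} and divide by \eqref{moment}.\qed

\subsection{Proof of Corollary \ref{gaps}}

The hypergeometric function in \eqref{hyper} equals $k^{-1}P_{k-1}^{(1,0)}(1-2y^2)$, and this Jacobi polynomial is bounded by $k$ on $[-1,1]$. So $|P_U^k|\le k+k^2$ on $[0,1]$, and $|W_U^k(x)|\le5k^2e^{2\pi|x|}$ for all complex $x$. By \eqref{vanishing} and the Schwarz lemma on the disc $|x|\le k/\pi$,
$$|W_U^k(x)|\le5k^2\Big(\frac{e\pi|x|}k\Big)^{2k}\qquad(|x|\le k/\pi).$$
The probability in question is at most $\mathcal D_k(\mathbf 1_{[-k/9,k/9]})$. Since $(e\pi/9)^2<0.901$, the claim follows from Theorem \ref{density}.\qed

\end{document}
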